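\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\tangle}[1]{\begin{tikzpicture}[scale=.42,baseline=-.5ex,thick]#1\end{tikzpicture}}

\begin{document}

\title[The golden identity via twisting]{The golden identity for the Yamada polynomial via twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Agol--Krushkal quadratic identity for the Yamada polynomial of cubic ribbon graphs in $\mathbb R^3$. Replacing an edge by $n$ half twists removes two vertices, and the identity for the original graph is the lowest coefficient of the identity for the twisted ones. The induction ends with links, where both sides equal the square of the Kauffman bracket. Tutte's golden identity and his linear relation at the golden ratio follow from the argument and are not used in it.
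\end{abstract}

\maketitle

\section{Introduction}

By comparing the eigenvalues of a half twist at two roots of unity, we give an elementary proof of the golden identity for spatial graphs. The identity originates in the work of Tutte \cite{T1,T2} on chromatic polynomials of planar triangulations. In dual form, he showed that the flow polynomial of a planar cubic graph $G$ with $E$ edges satisfies
\begin{equation}\label{Tutte}
F_G(\phi+2)=\phi^E\,F_G(\phi+1)^2,\qquad \phi=\tfrac{1+\sqrt5}{2}.
\end{equation}
Agol and Krushkal \cite[Theorem 3.1]{AK} extended this to the Yamada polynomial of an arbitrary cubic ribbon graph in $\mathbb R^3$ with $V$ vertices and $E$ edges:
\begin{equation}\label{main}
R_G(e^{\pi i/5})=(-1)^{V-E}\,\phi^{E}\,R_G(e^{-2\pi i/5})^2 .
\end{equation}
We prove their theorem in its full form, which also allows vertices of degree two; see Theorem \ref{golden}.

The proof in \cite{AK} removes crossings until the graph is planar. It rests on Tutte's linear relation at $\phi+1$, a quadratic calculation at a crossing, and the planar identity \eqref{Tutte}. The direct proofs of \eqref{Tutte} in \cite[Section 3]{FK}, \cite[Section 7]{AK} and \cite[Section 5.1]{FK2} require a second quadratic calculation, for the flip of an edge, and a reduction of planar cubic graphs by such flips.

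Here we remove vertices instead, and none of these steps is needed. Let $G_n$ be the result of replacing an edge of $G$, together with its two ends, by $n$ half twists. Put $A=e^{-3\pi i/5}$ and $t=A^n$. After a normalization, the identity for $G_n$ takes the form
\[
a\,t^2+a't^3+a''t^4=(b\,t+b't^2+b''t^4)^2,
\]
where $a$ and $b$ are the two values of the polynomial of $G$ itself. This holds for ten values of $t$, so $a=b^2$, and that is the whole inductive step. Besides elementary facts about link diagrams and the flow polynomial, we quote only the isotopy invariance of the Yamada polynomial and of the Kauffman bracket.

The base of the induction is the identity for links, which is due to Morrison, Peters and Snyder \cite[Corollary 4.16]{MPS}. We include a proof. It combines the standard uniqueness argument for the Kauffman polynomial \cite{K2} with Lickorish's observations \cite{L1,L2} that the Jones polynomial and its square are specializations of that polynomial. The closest earlier approach to \eqref{Tutte} is the second proof of Fendley and Krushkal \cite{FK}, which uses level-rank duality of BMW algebras and so also passes through link invariants. Trading vertices for crossings is familiar from \cite{KV}, the eigenvalues of the half twist are well known, and interpolation along a family of local replacements appears in \cite{JVW}. What is new here, to our knowledge, is the passage from links to graphs by comparing coefficients.

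Section \ref{background} recalls the definitions, and Section \ref{proof} contains the proof. In Section \ref{planar} we read off Tutte's two relations.

\section{Tangles, graph polynomials and the bracket}\label{background}

\subsection{Diagrams and tangles}
A ribbon graph in $\mathbb R^3$ is presented by a diagram, with the ribbons lying flat in the plane. We use the following tangles:
\[
\one=\tangle{\draw (-1,-1) to[bend right=35] (-1,1); \draw (1,-1) to[bend left=35] (1,1);}\qquad
U=\tangle{\draw (-1,1) to[bend right=60] (1,1); \draw (-1,-1) to[bend left=60] (1,-1);}\qquad
X=\tangle{\draw (-1,-1)--(1,1) (1,-1)--(-1,1); \fill (0,0) circle (.18);}\qquad
I=\tangle{\draw (-1,1)--(0,.4)--(1,1) (0,.4)--(0,-.4) (-1,-1)--(0,-.4)--(1,-1); \fill (0,.4) circle (.18); \fill (0,-.4) circle (.18);}\qquad
\sigma=\tangle{\draw (-1,1)--(1,-1) (-1,-1)--(-.25,-.25) (.25,.25)--(1,1);}
\]
Thus $\one$ is a pair of vertical strands, $U$ is a cup above a cap, $X$ is a $4$-valent vertex, $I$ is a vertical edge joining two trivalent vertices, and $\sigma$ is a crossing. The opposite crossing is $\sigma^{-1}$. (The argument is the same if the names of the two crossings are interchanged.) Tangles are multiplied by stacking. An equation between linear combinations of tangles means that the invariant under discussion satisfies it whenever the tangles are inserted at the same place in any diagram.

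\subsection{The Yamada polynomial}
To compute $R_G(q)$, one expands each crossing by
\begin{equation}\label{skein}
\sigma^{\pm1}=q^{\pm1}\,\one+X+q^{\mp1}\,U
\end{equation}
and evaluates each resulting plane graph $H$ as
\begin{equation}\label{flow}
R_H(q)=(-1)^{V(H)-E(H)}\,F_H(q+2+q^{-1}).
\end{equation}
By \cite[Theorem 2]{Y}, the result is an isotopy invariant of the ribbon graph. In particular it is unchanged by the second and third Reidemeister moves, and by sliding a strand over or under a vertex.

Set
\[
\delta=q+1+q^{-1},\qquad \beta=1-\delta=-q-q^{-1}.
\]
The usual rules for the flow polynomial give the following rules for $R$, applied in a part of the diagram without crossings. If $e$ is not a loop, then $R_G=R_{G/e}+R_{G\smallsetminus e}$. Erasing a small circle gives a factor $\delta$, and erasing a small loop at a vertex gives a factor $-\delta$. If a small loop is attached at a trivalent vertex, the third edge is a bridge and $R$ vanishes. Subdividing an edge has no effect.

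For example, $I=X+U$. Also, joining the lower ends of $\sigma^{\pm1}$ produces a curl, and by \eqref{skein} straightening it gives the factor
\begin{equation}\label{curl}
q^{\pm1}-\delta+q^{\mp1}\delta=q^{\mp2}.
\end{equation}

\subsection{The Kauffman bracket}
The bracket $\langle L\rangle$ of a link diagram is defined by
\begin{equation}\label{bracket}
\sigma^{\pm1}=A^{\pm1}\,\one+A^{\mp1}\,U,
\end{equation}
with the value $(-A^2-A^{-2})^c$ on $c$ disjoint circles. It is invariant under the second and third Reidemeister moves, and the curl obtained from $\sigma^{\pm1}$ as above gives the factor $-A^{\mp3}$ \cite{K1}.

\subsection{Conventions and notation}\label{notation}
From now on $A=e^{-3\pi i/5}$. This is a primitive tenth root of unity, so $A^5=-1$. The two parameters in \eqref{main} are $q_k=-A^{-k}$, $k=1,2$. We record their values:
\[
\begin{array}{c|c|c|c}
 & \delta & \beta & (-q^{-1},\ q^{-2},\ q)\\[2pt] \hline
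\rule{0pt}{14pt} q_1=e^{-2\pi i/5} & \phi & -\phi^{-1} & (A,\ A^2,\ A^4)\\[2pt]
q_2=e^{\pi i/5} & \phi^2 & -\phi & (A^2,\ A^4,\ A^3)
\end{array}
\]
The value of a circle in the bracket is $-A^2-A^{-2}=\phi$.

\section{The golden identity for spatial graphs}\label{proof}

In this section we prove \eqref{main}, in the generality of \cite[Theorem 3.1]{AK}.

\begin{theorem}\label{golden}
Suppose that every vertex of a ribbon graph $G\subset\mathbb R^3$ has degree $2$ or $3$, and that $V_3$ of them have degree $3$. With $E'=V_3-\chi(G)$,
\begin{equation}\label{golden eq}
R_G(e^{\pi i/5})=(-1)^{V-E}\,\phi^{E'}\,R_G(e^{-2\pi i/5})^2 .
\end{equation}
\end{theorem}

Write $V_3=2m$. Counting degrees gives $\chi(G)=V-E=-m$ and $E'=3m$, so the constant in \eqref{golden eq} is $(-\phi^3)^m$. Since $-\phi^3=\beta(q_2)/\beta(q_1)^2$, the theorem says that the normalized polynomial $\widehat R_G=\beta^{-m}R_G$ satisfies
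\begin{equation}\label{normalized}
\widehat R_G(q_2)=\widehat R_G(q_1)^2 .
\end{equation}
The first of the two lemmas below is the case $m=0$. The second is used to lower $m$.

\begin{lemma}\label{links}
For every link diagram $L$ and $k=1,2$, one has $R_L(q_k)=\langle L\rangle^k$.
\end{lemma}

\begin{proof}
Fix $k$. Both sides take the value $\phi^{kc}$ on $c$ disjoint circles. Both are invariant under the second and third Reidemeister moves. Both acquire the factor $A^{\pm2k}$ from a curl, since $q_k^{\mp2}=A^{\pm2k}$ and $-A^{\mp3}=A^{\pm2}$. Hence they agree on every diagram of an unlink.

Moreover, both sides satisfy
\begin{equation}\label{Dubrovnik}
f(\sigma)-f(\sigma^{-1})=(A^k-A^{-k})\,\bigl(f(\one)-f(U)\bigr),
\end{equation}
where the four diagrams differ only in the indicated tangle. For $R$ this follows from \eqref{skein}, as $q_k-q_k^{-1}=A^k-A^{-k}$. For the bracket it follows from \eqref{bracket}, as
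\[
(Ar+A^{-1}s)^k-(A^{-1}r+As)^k=(A^k-A^{-k})(r^k-s^k),\qquad k=1,2.
\]
Now induct on the number of crossings. The diagrams on the right of \eqref{Dubrovnik} have fewer crossings, so switching a crossing does not change $R_L(q_k)-\langle L\rangle^k$. Suitable switches turn $L$ into a diagram of an unlink, where this difference is zero.
\end{proof}

\begin{lemma}\label{twist}
Suppose $\beta,\delta\ne0$, and let $P=\one-\beta^{-1}I-\delta^{-1}U$. For the Yamada polynomial and all $n\ge0$,
\[
\sigma^n=(-q^{-1})^n\,\beta^{-1}I+(q^{-2})^n\,\delta^{-1}U+q^n\,P .
\]
\end{lemma}

\begin{proof}
The product $U^2$ contains a circle, $IU$ and $UI$ contain a loop at a trivalent vertex, and $I^2$ contains a bigon. Contracting and deleting one side of the bigon gives $I^2=-\delta I+I$. Therefore
\[
U^2=\delta U,\qquad IU=UI=0,\qquad I^2=\beta I,
\]
and consequently $IP=UP=0$. By \eqref{skein}, $\sigma=q\,\one+I+(q^{-1}-1)U$. Using \eqref{curl} for the second equation, we get
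\[
\sigma I=(q+\beta)I=-q^{-1}I,\qquad \sigma U=q^{-2}U,\qquad \sigma P=qP .
\]
Now multiply $\one=\beta^{-1}I+\delta^{-1}U+P$ by $\sigma^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{golden}]
We prove \eqref{normalized} by induction on $m$, ignoring vertices of degree two. If $m=0$, then $G$ is a link and Lemma \ref{links} applies.

Let $m>0$. The edges at a trivalent vertex cannot all be loops, so some edge joins two distinct trivalent vertices. Shrink this edge by an isotopy until it has no crossings. The diagram then contains the tangle $I$. Let $G_n$ be the diagram with $\sigma^n$ in its place; it has $2m-2$ trivalent vertices. Insert Lemma \ref{twist} into the diagram and divide by $\beta^{m-1}$. With $t=A^n$, the table in Section \ref{notation} gives
\begin{align*}
\widehat R_{G_n}(q_1)&=\widehat R_G(q_1)\,t+u_1t^2+p_1t^4,\\
\widehat R_{G_n}(q_2)&=\widehat R_G(q_2)\,t^2+u_2t^4+p_2t^3,
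\end{align*}
where $u_k$ and $p_k$ are the contributions of $\delta^{-1}U$ and $P$, and do not depend on $n$. By the inductive hypothesis for $G_0,\dots,G_9$, the equation
\begin{equation}\label{poly}
\widehat R_G(q_2)\,t^2+p_2t^3+u_2t^4=\bigl(\widehat R_G(q_1)\,t+u_1t^2+p_1t^4\bigr)^2
\end{equation}
holds at all ten tenth roots of unity $t$. Both sides have degree at most $8$ in $t$, so they are equal as polynomials. Comparing the coefficients of $t^2$ gives \eqref{normalized}.
\end{proof}

\noindent{\bf Remark.} If $G$ is the planar theta graph, then $G_n$ is the $(2,n)$ torus link, and \eqref{poly} reads $\phi^2t^2+2\phi t^3+t^4=(\phi t+t^2)^2$.

\section{Tutte's quadratic and linear relations}\label{planar}

The two results of Tutte on which the proof in \cite{AK} is based come from the lowest and the highest coefficient of \eqref{poly}.

\begin{corollary}
Every planar cubic graph satisfies \eqref{Tutte}. Moreover, in any diagram with vertices of degrees $2$ and $3$, the Yamada polynomial at $e^{-2\pi i/5}$ satisfies the linear relation
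\[
I=-\phi^{-1}\,\one+\phi^{-2}\,U .
\]
\end{corollary}

\begin{proof}
The values of $q+2+q^{-1}$ at $q_1$ and $q_2$ are $\phi+1$ and $\phi+2$. For a plane cubic graph, substituting \eqref{flow} into \eqref{golden eq} therefore gives \eqref{Tutte}. The coefficient of $t^8$ in \eqref{poly} shows that $p_1=0$. In other words, $P=\one+\phi I-\phi^{-1}U$ evaluates to zero at $q_1$, which is the stated relation.
\end{proof}

\end{document}
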